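\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{{\rm dist}}
\newcommand{\res}{{\rm res}}
\newcommand{\eps}{\varepsilon}
\def\qed{\ \hfill$\square$\par\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Accelerated Algorithms of Convex Optimization\\ with Breakdown Point One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study smooth convex composite minimization when an adversary may replace any $k$ answers of the gradient oracle by arbitrary vectors. For every $\gamma>0$, we construct a deterministic algorithm that reaches accuracy $\eps$ in $(2+\gamma)k+(LR^2/\eps)^{1/2+o(1)}$ queries, in any dimension. Neither the coefficient $2$ nor the exponent $1/2$ can be reduced. Thus the accelerated rate $N^{-2+o(1)}$ is attainable with any fraction of outliers below one half. Analogous bounds are obtained for strongly convex problems and for problems of fixed dimension.
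\end{abstract}

\textit{Keywords}: robust iterative algorithms, accelerated methods, convex composite optimization, breakdown point, oracle complexity, search with lies.

\section{Introduction}

The subject of this paper is the {\em convex composite problem}
\begin{equation}\label{prob}
\min_{x\in X}F(x),\qquad F(x)=\phi(x)+\psi(x),
\end{equation}
where $X\subset\bR^n$ is a convex compact set of Euclidean radius at most $R$, $\psi$ is a known convex function, and $\phi$ is a convex function with $L$-Lipschitz gradient. The optimal value is denoted by $F_*$.

The function $\phi$ is observed through an oracle that is supposed to return $\nabla\phi(x)$ at the query point $x$. Up to $k$ of its $N$ answers are {\em outliers}. Their positions and values are chosen by an adversary who knows both the problem and the algorithm. For $k=0$, the optimal error in large dimension is of order $LR^2/N^2$ \cite{NY,Nes}. Repeating every query $2k+1$ times gives an error of order $LR^2k^2/N^2$, which does not tend to zero when $k$ is proportional to $N$. Our aim is to find out how much of the optimal rate can be saved in this case. We prove that, for any fixed $\gamma>0$, accuracy $\eps$ is guaranteed with
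\begin{equation}\label{main}
N=(2+\gamma)\,k+\left({LR^2}/{\eps}\right)^{1/2+o(1)}
\end{equation}
queries, and that $2k+\frac14(LR^2/\eps)^{1/2}-1$ queries are necessary. For example, an error $LR^2/N^{2-o(1)}$ is attainable when $49\%$ of the answers are arbitrary.

Robustness to gross errors goes back to Huber \cite{Huber}. Nazin, Nemirovsky, Tsybakov and Juditsky \cite{NNTJ} obtained confidence bounds for \eqref{prob} under heavy-tailed noise by truncating the gradients in mirror descent. They noted that the deterministic part of their error is suboptimal, in both the convex and the strongly convex case, and asked for robust accelerated algorithms. Accelerated confidence bounds under moment assumptions were later given in \cite{GDG,DDXZ,NEN,Gor24}. In these bounds, the deterministic complexity is multiplied by the logarithm of the inverse failure probability, which plays the role of $k$. For an adversary replacing $k$ answers, the recent analysis of clipped gradient descent in \cite{JBL} yields an error term of order $LR^2k/N$. Acceleration with unreliable gradients, checked against function values with bounded error, is studied in \cite{ZLHG}, and adversarial errors in subgradient methods in \cite{GVP}. We know of no earlier accelerated bound for a gradient oracle with a constant fraction of arbitrary answers. On the other hand, the papers on heavy tails allow substantial noise in every answer, whereas here the answers other than outliers must be exact or very accurate.

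An additive cost of errors is familiar from search with lies \cite{RMKWS,Pelc} and from interactive coding \cite{Sch}. The usual tool in search with lies is the weighted majority rule \cite{LW,EKS}: one asks a question to which every answer contradicts about half of the current weight. A single gradient in dimension $n$ may contradict only a fraction $1/(n+1)$ of the weight, and for nonsmooth functions this obstacle cannot be removed (see Section~5). We use smoothness to ask questions about whole affine subspaces. Minimization near a subspace is an easier problem of the same kind, and one gradient suffices to check its solution. This leads to a recursion in which each outlier is paid for at one level only. Acceleration comes from minimization over expanding subspaces, as in the conjugate gradient method and its nonlinear versions \cite{NY,DT}. Proximal subproblems were used to gain reliability, in a different way, in \cite{DDXZ}.

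Sections 2 and 3 describe the setting. The algorithm and the bound \eqref{main} are presented in Section~4, and lower bounds in Section~5. Section~6 treats strongly convex problems and problems of fixed dimension. All proofs are collected in the Appendix.

\section{Notation and Definitions}

We write $\|\cdot\|$ for the Euclidean norm and $B(x,r)$ for the closed ball. A {\em flat} is an affine subspace, and $P_A$ is the orthogonal projection onto a flat $A$. We fix $x_0\in X$ and $R$ such that $X\subset B(x_0,R)$. Given $\gamma\in(0,1]$, put
\[
\beta=\frac{\gamma}{15},\qquad \rho=2+\gamma,\qquad \rho_0=\frac{2}{(1-\beta)(1-2\beta)},
\]
so that $(1+\beta)\rho_0\le 2+10\beta\le\rho$. Given a parameter $\mu\in(0,L]$, put
\[
\Lambda=32L,\qquad \kappa=\Lambda/\mu\ge32,\qquad \ell(\zeta)=\ln(\Lambda R/\zeta),\qquad a(t)=(\ln t)^{2/3}\ln\ln t .
\]
Note that $e^{a(t)}=t^{o(1)}$. The letter $C$ stands for positive constants that depend only on $\gamma$ and may change from line to line.

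A {\em task} is a pair $(\Psi,\zeta)$. Here $\zeta\in(0,\mu R]$ is the {\em tolerance}, and $\Psi$ is a known function, continuous and $\mu$-strongly convex on $X$ and equal to $+\infty$ outside $X$. We set $F_\Psi=\phi+\Psi$ and denote by $x_\Psi$ its minimizer. An answer $G$ to a query $x$ {\em passes} the task if
\[
\res_\Psi(x,G):=\inf\{\|G+p\|:\ p\in\partial\Psi(x)\}\le\zeta .
\]
The algorithm can check this condition. The task has {\em type} $(\lambda,d)$ if, for a known linear subspace $S$ with $\dim S\le d$, the function
\[
\Psi(x)-\tfrac{\lambda}{2}\|P_{S^\perp}x\|^2
\]
is convex. Every task has type $(\mu,0)$ and type $(\Lambda,n)$.

\section{Assumptions}

We assume that $\psi$ is convex and continuous on $X$, and that $\phi$ is convex and differentiable on $X$, with
\[
\|\nabla\phi(x)-\nabla\phi(x')\|\le L\|x-x'\|,\qquad x,x'\in X.
\]
The algorithm knows $X$, $\psi$ and $L$. It chooses $x_t\in X$ and receives $G_t\in\bR^n$, $t=1,\dots,N$. For a fixed $\nu\ge0$, the answer is called {\em regular} if
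\[
\|G_t-\nabla\phi(x_t)\|\le\nu,
\]
and an {\em outlier} otherwise. The only assumption on the oracle is that at most $k$ answers are outliers. The main case is $\nu=0$. Function values are not observed, and the algorithm does not need to know $k$. As is customary in oracle complexity \cite{NY}, computations that do not involve $\phi$ are free.

For $W\ge1$, a deterministic rule for choosing queries is called a {\em $W$-strategy} for a task if, for every $\phi$ as above, every run in which no answer passes the task satisfies
\begin{equation}\label{strat}
\mbox{number of queries}\ \le\ \rho\cdot(\mbox{number of outliers})+W .
\end{equation}
A strategy will never be shown a passing answer. Such an answer is {\em withheld}, so that the strategy repeats its query.

\section{Accuracy Bounds for Algorithm RPC}

The algorithm uses the following geometric fact.

\begin{proposition}\label{flat}
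There is an absolute constant $c\in(0,1)$ with the following property. For $d\ge1$ and any probability measure $\pi$ on $\bR^d$ with bounded density and bounded support, there is a flat of dimension at most $(1-\alpha)d$, where $\alpha=c\beta^5$, such that every open half-space whose boundary contains this flat has measure at least $1/2-\beta$.
\end{proposition}

We call such a flat {\em central} for $\pi$. The statement is a weak form of the centerflat conjecture of Bukh, Matou\v{s}ek and Nivasch \cite{BMN}. Its proof combines the radial isotropic position \cite{For} with Milman's proof of Dvoretzky's theorem \cite{MS}.

We build a strategy for a task $(\Psi,\zeta)$ from strategies for easier tasks. Such a {\em reduction} works in stages. At the start of a stage, it selects an inner task $(\Psi',\zeta')$ and starts a $W'$-strategy for it. If an answer $G$ to a query $x$ passes the inner task, it is withheld from the inner strategy, and $x$ is recorded as a {\em vote}. The stage ends after
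\[
M=\lceil W'/\beta\rceil
\]
votes, counted with multiplicity. In Rules A and B below, the inner task is given by a flat $A$ and a number $\lambda'\le\Lambda$:
\begin{equation}\label{inner}
\Psi'=\Psi+\tfrac{\lambda'}{2}\dist^2(\cdot,A),\qquad \zeta'=\zeta/\kappa^3.
\end{equation}
We then write $g(x)=\lambda'(P_Ax-x)$.

\medskip
{\bf Rule A (acceleration).} Let the task have type $(\lambda,d)$ with subspace $S$, and let $\mu\le\lambda\le\lambda'=s^2\lambda\le\Lambda$, $s\ge1$. Start with $A=x_0+S$. After each stage, select a vote $\tilde x$ that lies within $4\zeta'/\mu$ of more than half of the votes of this stage, or any vote if there is no such $\tilde x$. Replace $A$ by the affine hull of $A$ and $\tilde x$. After every $D=\lceil22s\ell(\zeta)/\beta\rceil$ stages, reset $A$ to $x_0+S$. The inner tasks have type $(\lambda',d+D)$.

\medskip
{\bf Rule B (dimension reduction).} Let the task have type $(\Lambda,d)$ with subspace $S\ne\{0\}$. Maintain a weight function $w$ on $S\cap B(P_Sx_0,2R)$, initially equal to 1. At each stage, take a flat $z_0+S'\subset S$ that is central for the probability density proportional to $w$, and use \eqref{inner} with $\lambda'=\Lambda$ and $A=z_0+S'+S^\perp$. After the stage, set
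\[
w(z)\leftarrow(1-\beta q(z))\,w(z),
\]
where $q(z)$ is the fraction of votes $x$ with $\la g(x),z-z_0\ra>0$. The inner tasks have type $(\Lambda,(1-\alpha)d)$ with subspace $S'$. If $S=\{0\}$, simply use the strategy for $(\Psi,\zeta')$.

\medskip
{\bf Rule C (last level).} Let the task have type $(\Lambda,0)$. Maintain a finitely supported measure on $\bR^n$, initially the unit mass at the origin. Let $y$ be the center of a smallest closed ball that carries more than half of the total mass. Query the point
\[
T(y)={\rm arg\,min}_x\{\la y,x\ra+\Psi(x)\}.
\]
After the answer $G$, each atom outside $B(G,\|G-y\|/4)$ keeps the fraction $1-\beta$ of its mass and sends the fraction $\beta^2$ to the point $G$. The rest of its mass is discarded.

\begin{proposition}\label{rules}
In (i) and (ii), assume that $\nu\le\zeta'$ and that all inner tasks have $W'$-strategies.

(i) Rule A is a $Cs\,\ell(\zeta)W'$-strategy.

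(ii) For $d\ge1$, Rule B is a $Cd\,\ell(\zeta)W'$-strategy.

(iii) If $\nu\le\zeta/32$, Rule C is a $C\ell(\zeta)$-strategy.
\end{proposition}

The coefficient $\rho$ in \eqref{strat} is the same for the inner and the outer strategy, so the rules can be nested to any depth. Rule A multiplies $\lambda$ by $s^2$ at a cost of about $s$, which is the accelerated trade-off, but it leaves some directions unregularized. Rule B removes these directions.

\begin{corollary}\label{cascade}
Every task with tolerance $\mu R/\kappa$ has a $W$-strategy, where

(a) $W=\sqrt\kappa\,e^{Ca(\kappa)}$ if $\nu\le LR\,e^{-C(\ln\kappa)^{5/3}}$;

(b) $W=(n\ln\kappa)^{C\ln(2n)}$ if $\nu\le LR\,\kappa^{-C\ln(2n)}$.
\end{corollary}

Given a task $(\Psi,\zeta)$ and a strategy for it, the {\em Robust Proximal Cascade} (RPC) makes $N$ queries according to this strategy, withholding the passing answers. It then selects a passing pair $(\wh x_N,\wh G)$ such that
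\begin{equation}\label{out}
L\|\wh x_N-x\|+\|\wh G-G\|\le\kappa\zeta/3
\end{equation}
for more than half of the passing pairs $(x,G)$, and returns $\wh x_N$. If there is no such pair, it returns $x_0$. This is the majority selection of \cite{NY}. To solve \eqref{prob} with accuracy $\eps\in(0,LR^2]$, we take
\begin{equation}\label{top}
\mu=\frac{\eps}{R^2},\qquad\kappa=\frac{32LR^2}{\eps},\qquad
\Psi=\psi+\frac\mu2\|\cdot-x_0\|^2\ \mbox{on }X,\qquad\zeta=\frac{\mu R}{\kappa}.
\end{equation}

\begin{theorem}\label{th1}
Let RPC be applied to the task \eqref{top} with the strategy of Corollary~\ref{cascade}(a). If $\nu\le LR\,e^{-C(\ln\kappa)^{5/3}}$ and
\[
N>(2+\gamma)k+\sqrt\kappa\,e^{Ca(\kappa)},
\]
then $F(\wh x_N)-F_*\le\eps$.
\end{theorem}

The bound does not depend on the dimension or on the size of the outliers. In terms of the fraction of outliers it reads as follows.

\begin{corollary}\label{frac}
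Let $0\le\eta<1/2$, $\gamma=1-2\eta$, $N\ge C$ and $\nu\le LR\,e^{-C(\ln N)^{5/3}}$. With a suitable $\eps$ in \eqref{top}, RPC satisfies
\begin{equation}\label{rate}
F(\wh x_N)-F_*\le\frac{LR^2}{N^2}\,e^{Ca(N)}
\end{equation}
whenever there are at most $\eta N$ outliers. If, given the past, each answer is an outlier with probability at most $p<\eta$, then \eqref{rate} holds with probability at least $1-e^{-2(\eta-p)^2N}$.
\end{corollary}

The last statement covers Huber's contamination of an exact oracle at any level $p<1/2$. By Chebyshev's inequality, it also covers the oracle of \cite{NNTJ} when its variance is at most $\nu^2/4$. In that case \eqref{rate} holds with probability $1-e^{-N/32}$.

\section{Lower Bounds}

Part (i) of the next result combines the classical resisting oracle \cite{NY,GN} with a two-point argument. Part (ii) is the standard simplex example for centerpoints.

\begin{proposition}\label{lower}
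Let $X=B(0,R)$, $\psi=0$ and $\nu=0$. Consider any deterministic algorithm that makes $N$ queries and returns $\wh x_N$.

(i) Let $m=\max\{N-2k,0\}$ and $n\ge2m+1$. There are a convex $\phi$ with $L$-Lipschitz gradient and answers with at most $k$ outliers for which
\[
F(\wh x_N)-F_*\ge\frac{LR^2}{16(m+1)^2}.
\]

(ii) Let $N\le nk$. There are a nonsmooth convex 1-Lipschitz $\phi$ and answers, all but at most $k$ of which are exact subgradients, for which $F(\wh x_N)-F_*\ge R/n$.
\end{proposition}

By (i), both the threshold $1/2$ and the exponent 2 in Corollary~\ref{frac} are optimal. By (ii), smoothness is essential: without it, a fraction $1/n$ of outliers already prevents convergence.

\section{Accuracy Bounds for Strongly Convex Problems and in Fixed Dimension}

Assume first that $\psi$ is $\mu$-strongly convex, with $0<\mu\le L$. Strong convexity of $\phi$ reduces to this case by moving $\mu\|x\|^2/2$ from $\phi$ to $\psi$. For $0<\eps\le\mu R^2$, consider the task
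\begin{equation}\label{top2}
\Psi=\psi\ \mbox{on }X,\qquad\zeta=\sqrt{\mu\eps}/\kappa,\qquad\kappa=32L/\mu.
\end{equation}
Ordinary restarts on shrinking balls, as in \cite{NNTJ}, fail here because the adversary can corrupt one restart entirely. The following reduction can return to larger balls.

\medskip
{\bf Rule D (restarts).} Put $r_i=2^{-i}R$. Maintain a finitely supported measure on pairs $(z,j)\in X\times\{0,1,\dots\}$, initially the unit mass at $(x_0,0)$. Let
\[
{\cal N}(y,i)=\{(z,j):\ j\ge i,\ \|z-y\|\le2r_i\}.
\]
At each stage, take the largest $i$ for which some ${\cal N}(y,i)$, $y\in X$, carries more than half of the mass. The inner task is $\psi$ restricted to $X\cap B(y,8r_i)$, with tolerance $8\mu r_i/\kappa$. Its strategy is given by Corollary~\ref{cascade}(a), applied with $X\cap B(y,8r_i)$, $y$, $8r_i$ in place of $X$, $x_0$, $R$.

A vote $x$ is {\em near} if $\|x-y\|\le6r_i$, and {\em far} otherwise. A far vote penalizes the atoms in ${\cal N}(y,i)$. A near vote $x$ penalizes the atoms outside ${\cal N}(x,i+1)$. At the end of the stage, every atom loses the fraction $\beta/M$ of its mass for each vote that penalizes it. The fraction $\beta$ of the mass removed by a near vote $x$ is placed at $(x,i+1)$.

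\begin{theorem}\label{th2}
Let RPC be applied to the task \eqref{top2} with Rule D. If $\nu\le\sqrt{\mu\eps}\,e^{-C(\ln\kappa)^{5/3}}$ and
\[
N>(2+\gamma)k+\sqrt\kappa\,e^{Ca(\kappa)}\ln\frac{2\mu R^2}{\eps},
\]
then $F(\wh x_N)-F_*\le\eps$.
\end{theorem}

Thus, for $\nu=0$ and any fraction of outliers below one half, the error decreases as $\exp(-N/\kappa^{1/2+o(1)})$. We now return to a general convex $\psi$.

\begin{theorem}\label{th3}
Let RPC be applied to the task \eqref{top} with the strategy of Corollary~\ref{cascade}(b). If $\nu\le LR\,\kappa^{-C\ln(2n)}$ and
\[
N>(2+\gamma)k+(n\ln\kappa)^{C\ln(2n)},
\]
then $F(\wh x_N)-F_*\le\eps$.
\end{theorem}

In fixed dimension, the second term is polylogarithmic in $1/\eps$.

\section{Conclusion}

In smooth convex optimization, an arbitrary answer of the oracle costs about two additional queries, and the rest of the complexity is optimal up to a subpolynomial factor. This gives nearly optimal robust accelerated algorithms in the gross error model, for both convex and strongly convex problems.

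Several questions remain. We do not know whether the factor $e^{Ca(\kappa)}$ can be removed, or whether the bound of Theorem~\ref{th3} can be made polynomial in $n$. The results concern the number of queries in Euclidean geometry, and we make no claim about running time. Finally, the admissible error $\nu$ of regular answers is very small. We have not combined the bound \eqref{rate} with the optimal stochastic error for noise of arbitrary variance, which is the setting of \cite{NNTJ}.

\bigskip
\hfill{\em APPENDIX}
\medskip

\textbf{A.1.~Preliminary remarks.}
We will use the inequality
\begin{equation}\label{elem}
1-\beta q\ge\exp\{-\beta q/(1-\beta)\},\qquad0\le q\le1.
\end{equation}
Note also that $\ell(\zeta)\ge\ln32$ for every task.

\begin{lemma}\label{lres}
If $\res_\Psi(x,G)\le\delta$ and $\|G-\nabla\phi(x)\|\le\delta$, then
\[
\|x-x_\Psi\|\le2\delta/\mu,\qquad F_\Psi(x)-F_\Psi(x_\Psi)\le2\delta^2/\mu .
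\]
\end{lemma}
{\bf Proof.} The function $F_\Psi$ has at $x$ a subgradient $e$ with $\|e\|\le2\delta$. Let $r=\|x-x_\Psi\|$. Strong convexity gives $\mu r^2\le\|e\|r$ and $F_\Psi(x)-F_\Psi(x_\Psi)\le\|e\|r-\mu r^2/2\le\|e\|^2/(2\mu)$.\qed

\begin{lemma}\label{lred}
Suppose that, in every run of a reduction in which no answer passes the outer task, the number $b$ of completed stages and the number $k_v$ of outliers among the votes satisfy
\begin{equation}\label{stages}
b\le\rho_0k_v/M+K,
\end{equation}
where $K\ge1$. Then the reduction is a $CKW'$-strategy.
\end{lemma}
{\bf Proof.} There are at most $b+1$ stages, each with at most $M$ votes. The other answers of a stage form a run of the inner strategy to which \eqref{strat} applies. Let $k'$ be the total number of outliers among these other answers. Since $W'\le\beta M$, the number of queries is at most
\[
\rho k'+(b+1)(1+\beta)M\le\rho k'+(1+\beta)\rho_0k_v+2M(K+1)\le\rho(k'+k_v)+CKW'.
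\]
\qed

\begin{lemma}\label{lout}
Let RPC use a $W$-strategy for $(\Psi,\zeta)$. If $\nu\le\zeta$ and $N>\rho k+W$, then
$F_\Psi(\wh x_N)-F_\Psi(x_\Psi)\le\kappa^2\zeta^2/(2\mu)$.
\end{lemma}
{\bf Proof.} Suppose that $N_1$ answers pass and that $k_1$ of them are outliers. By \eqref{strat}, $N-N_1\le\rho(k-k_1)+W$. Hence $N_1>2k_1$, and more than half of the passing pairs are regular.

Measure the distance between pairs as in \eqref{out}. By Lemma~\ref{lres}, a regular passing pair is within
\[
4L\zeta/\mu+\zeta=(\kappa/8+1)\zeta\le\kappa\zeta/6
\]
of $(x_\Psi,\nabla\phi(x_\Psi))$. Therefore a pair satisfying \eqref{out} exists. Any such pair is within $\kappa\zeta/3$ of a regular one, and thus within $\kappa\zeta/2$ of $(x_\Psi,\nabla\phi(x_\Psi))$. It follows that $\|\wh G-\nabla\phi(\wh x_N)\|\le\kappa\zeta/2$. Apply Lemma~\ref{lres} with $\delta=\kappa\zeta/2$.\qed

Finally, for the inner task \eqref{inner} we have $\partial\Psi'(x)=\partial\Psi(x)-g(x)$. Thus, in a run in which no answer passes the outer task, every vote $x$ satisfies
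\begin{equation}\label{gbig}
\|g(x)\|\ge\res_\Psi(x,G)-\res_{\Psi'}(x,G)>\zeta-\zeta'.
\end{equation}

\textbf{A.2.~Proof of Proposition~\ref{flat}.}

\textbf{1$^o$.} Put $m=d+1$ and $\bar z=(1,z)\in\bR^m$. On the set of matrices $U$ with $\det U=1$, consider the continuous function
\[
J(U)=\int\ln\|U\bar z\|\,d\pi(z).
\]
Uniformly over unit vectors $u$, we have $\pi\{|\la u,\bar z\ra|\le t\}=O(t)$. Indeed, if the last $d$ coordinates of $u$ are small enough, then $|\la u,\bar z\ra|\ge1/2$ on the support of $\pi$, and otherwise the set is a slab of width $O(t)$. Hence $\int\ln|\la u,\bar z\ra|\,d\pi$ is bounded below uniformly in $u$. Taking for $u$ the leading right singular vector of $U$, we get $J(U)\ge\ln\|U\|-{\rm const}$. So $J$ attains its minimum at some $U$.

Let $v(z)=U\bar z/\|U\bar z\|$. For a symmetric matrix $H$ with zero trace, differentiating $J(e^{tH})U)$ at $t=0$ gives $\int\la v,Hv\ra\,d\pi=0$. Therefore
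\begin{equation}\label{iso}
\int\la u,v(z)\ra^2\,d\pi(z)=\|u\|^2/m,\qquad u\in\bR^m .
\end{equation}

\textbf{2$^o$.} Let $r=\lfloor c_1\beta^5m\rfloor$, where $c_1\in(0,1)$ is a small absolute constant, and take $c=c_1/2$. If $r=0$, then $d-1\le(1-\alpha)d$, and a hyperplane bisecting $\pi$ is the required flat. Assume that $r\ge1$. Then $m\ge3$ and $r\ge\alpha d$. On the unit sphere of $\bR^m$ define
\[
h(u)=\int\chi\big(\sqrt m\,\la u,v(z)\ra\big)\,d\pi(z),\qquad\chi(t)=\min\{1,\max\{0,t/\beta\}\}.
\]
By \eqref{iso}, $h$ is $(1/\beta)$-Lipschitz. For $u$ uniform on the sphere, $\sqrt m\,u_1$ is symmetric and has density at most $1/2$. Hence the mean of $h$ is at least $1/2-\beta/2$.

By L\'evy's inequality \cite{MS}, a 1-Lipschitz function on the sphere falls below its mean by $t$ or more with probability at most $2e^{-c_2mt^2}$, where $c_2>0$ is absolute. Take a $\beta^2/4$-net with at most $(12/\beta^2)^r$ points in the unit sphere of an $r$-dimensional subspace, and rotate it at random. Since $\ln(24/\beta^2)\le1/\beta$, for $c_1<c_2/16$ we have
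\[
2(12/\beta^2)^re^{-c_2m\beta^4/16}<1 .
\]
So for some rotation $h\ge1/2-3\beta/4$ on the net. Then $h\ge1/2-\beta$ on the whole unit sphere of the rotated subspace ${\cal E}$.

\textbf{3$^o$.} For $u\in{\cal E}\setminus\{0\}$, the affine function $f_u(z)=\la u,U\bar z\ra$ satisfies $\pi\{f_u>0\}\ge h(u/\|u\|)\ge1/2-\beta$. The same holds for $-u$, so $f_u$ is not constant. Thus the linear parts of the functions $f_u$ form a space of dimension $r$, and their common zero set is a flat of dimension $d-r$. Every affine function vanishing on this flat is one of the $f_u$.\qed

\textbf{A.3.~Proof of Proposition~\ref{rules}.}
In each part, we consider a run in which no answer passes $(\Psi,\zeta)$.

\textbf{1$^o$.} We prove (i). For a flat $A\supset x_0+S$, let $x_A=x_{\Psi'}$, $y=P_Ax_A$ and $g=g(x_A)$. Then $g\in\partial F_\Psi(x_A)$. Let $Q$ be the linear projection onto the directions orthogonal to $A$, so that $Qg=g$. Put
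\[
r=\dist(x_\Psi,A),\qquad
\Delta=\min F_{\Psi'}-\min F_\Psi=F_\Psi(x_A)-F_\Psi(x_\Psi)+\frac{\|g\|^2}{2\lambda'}.
\]
Neither $r$ nor $\Delta$ increases when $A$ is enlarged, whatever point is added. By convexity,
\begin{equation}\label{a1}
\Delta\le\la g,y-x_\Psi\ra\le\|g\|r .
\end{equation}
Since the task has type $(\lambda,d)$ and $S$ is parallel to $A$,
\begin{equation}\label{a2}
\Delta\ge\tfrac\lambda2\|Q(x_A-x_\Psi)\|^2+\tfrac\lambda2\|x_A-y\|^2\ge\lambda r^2/4 .
\end{equation}
Multiplying \eqref{a2} by the inequality $\Delta\ge\|g\|^2/(2\lambda')$ gives
\begin{equation}\label{a3}
\|g\|r\le3s\Delta .
\end{equation}

Call a completed stage {\em good} if more than half of its votes are regular. By Lemma~\ref{lres}, regular votes lie within $2\zeta'/\mu$ of $x_A$. Hence, in a good stage, $\|\tilde x-x_A\|\le\delta:=6\zeta'/\mu$. The map $g(\cdot)$ is $\lambda'$-Lipschitz, so \eqref{gbig} yields
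\[
\|g\|\ge\zeta-(1+2\kappa)\zeta'\ge\zeta/2 .
\]
Using $s\le\sqrt\kappa$ and $\kappa^{3/2}\ge144$, we also get
\[
\lambda'\delta\le6\zeta/\kappa^2\le\|g\|/(12s).
\]
Let $\Delta_+$ and $r_+$ correspond to the affine hull of $A$ and $\tilde x$. The point $x_A$ is within $\delta$ of this hull, and therefore
\[
\Delta_+\le\Delta-\frac{\|g\|^2}{2\lambda'}+\frac{\lambda'\delta^2}{2}\le\Delta-\frac{\|g\|^2}{4\lambda'} .
\]
The vector $u=\lambda'Q(\tilde x-y)$ is parallel to the hull and orthogonal to $A$, and $\|u+g\|\le\|g\|/(12s)$. By \eqref{a1} and \eqref{a3},
\[
\la u,x_\Psi-y\ra\ge\Delta-\frac{\|g\|r}{12s}\ge\frac{3\Delta}4,\qquad\|u\|\le\frac{13}{12}\|g\| .
\]
Consequently, $r_+^2\le r^2-\Delta^2/(4\|g\|^2)$. The arithmetic--geometric mean inequality and \eqref{a2} now give
\[
\frac{\Delta_+r_+^2}{\Delta r^2}\le
\exp\Big\{-\frac{\|g\|^2}{4\lambda'\Delta}-\frac{\Delta^2}{4\|g\|^2r^2}\Big\}
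\le\exp\Big\{-\frac12\sqrt{\frac{\Delta}{\lambda'r^2}}\Big\}\le e^{-1/(4s)} .
\]

We always have $r\le R$ and $\Delta\le\Lambda R^2/2$. At the start of a good stage, $\Delta\ge\zeta^2/(8\Lambda)$ and, by \eqref{a1}, $r\ge\|g\|/(2\lambda')\ge\zeta/(4\Lambda)$. Hence the number of good stages between two resets is at most
\[
1+4s\big(\ln64+4\ell(\zeta)\big)\le22s\ell(\zeta)\le\beta D .
\]
Among $b$ completed stages, at most $\beta b+22s\ell(\zeta)$ are therefore good. Each of the others has at least $M/2$ outliers among its votes. Thus
\[
(1-\beta)b\le2k_v/M+22s\ell(\zeta),
\]
and Lemma~\ref{lred} applies.

\textbf{2$^o$.} We prove (ii). The case $S=\{0\}$ is immediate, since an answer that does not pass $(\Psi,\zeta)$ does not pass $(\Psi,\zeta')$. Let $S\neq\{0\}$. For every vote $x$, the vector $g=g(x)$ belongs to $S$ and is orthogonal to $S'$, and $\|g\|\ge\zeta/2$ by \eqref{gbig}. Since $z_0+S'$ is central, each stage multiplies $\int w$ by at most $1-\beta(1/2-\beta)$.

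If the vote is regular, then $g+e\in\partial F_\Psi(x)$ for some $e$ with $\|e\|\le2\zeta'$. By strong convexity and the inequality $F_\Psi(x_\Psi)\le F_\Psi(x)$,
\[
\la g,x_\Psi-x\ra\le\|e\|\,\|x_\Psi-x\|-\frac\mu2\|x_\Psi-x\|^2\le\frac{2\zeta'^2}{\mu}\le\frac{\|g\|^2}{2\Lambda}.
\]
Also $\la g,x-z_0\ra=-\|g\|^2/\Lambda$. Hence
\[
\la g,P_Sx_\Psi-z_0\ra\le-\|g\|^2/(2\Lambda)\le-\|g\|\,\zeta/(4\Lambda).
\]
Thus only outliers reduce $w$ on $S\cap B(P_Sx_\Psi,\zeta/(4\Lambda))$. This ball lies in the domain of $w$ and occupies at least the fraction $e^{-2d\ell(\zeta)}$ of its volume. By \eqref{elem},
\[
\exp\Big\{-2d\ell(\zeta)-\frac{\beta k_v}{(1-\beta)M}\Big\}\le\exp\{-b\beta(1/2-\beta)\}.
\]
This is \eqref{stages} with $K=Cd\ell(\zeta)$.

\textbf{3$^o$.} We prove (iii). The map $T$ is $(1/\Lambda)$-Lipschitz, and $T(y_*)=x_\Psi$ for $y_*=\nabla\phi(x_\Psi)$. Since $-y\in\partial\Psi(T(y))$ and the answer does not pass, $u:=\|G-y\|>\zeta$. For a regular answer,
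\[
\|G-y_*\|\le\frac{\|y-y_*\|}{32}+\nu\le\frac{2u+\|G-y_*\|}{32},
\]
so that $\|G-y_*\|\le u/12$.

The ball $B(G,u/4)$ carries at most half of the mass. Otherwise the ball chosen around $y$ would have radius at most $u/4$ and would meet $B(G,u/4)$, which is impossible. Each step therefore multiplies the total mass by at most $1-\beta(1-\beta)/2$.

We follow one portion of the mass, starting from the initial atom. If the answer is regular and the current position $z$ of the portion is outside $B(G,u/4)$, we follow the part sent to $G$ and call this a jump. In all other cases we follow the part that stays. Before a jump,
\[
\|z-y_*\|>u/6\ge\max\{\zeta/6,\ 2\|G-y_*\|\}.
\]
After the first jump, the distance to $y_*$ is at most $2LR+\nu\le3LR$. Hence the number $j$ of jumps is at most $C\ell(\zeta)$. After $t$ steps with $k'$ outliers, comparing the portion with the total mass gives
\[
(1-\beta)^{k'}\beta^{2j}\le\exp\{-t\beta(1-\beta)/2\}.
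\]
By \eqref{elem}, $t\le2k'/(1-\beta)^2+C\ell(\zeta)\le\rho k'+C\ell(\zeta)$.\qed

\textbf{A.4.~Proof of Corollary~\ref{cascade}.}
At depth $i$ of the recursion the tolerance is $\zeta_i=\mu R\kappa^{-3i-1}$, and $\ell(\zeta_i)=(3i+2)\ln\kappa$. If Rule C is used at depth $H$, all the conditions on $\nu$ hold when $\nu\le\zeta_H/32=LR\kappa^{-3H-2}$. Note that $\lfloor\alpha^{-1}\ln d\rfloor+1$ applications of Rule B lead from type $(\Lambda,d)$ to type $(\Lambda,0)$.

To prove (b), start from type $(\Lambda,n)$. Then $H\le C\ln(2n)$ and
\[
W\le(CnH\ln\kappa)^{H+1}\le(n\ln\kappa)^{C\ln(2n)} .
\]

To prove (a), start from type $(\mu,0)$ and apply Rule A $J=\lceil(\ln\kappa)^{2/3}\rceil$ times with $s=\kappa^{1/(2J)}$. This leads to type $(\Lambda,d)$ with $d\le CsJ^2\ln\kappa$, so that $\ln d\le C(\ln\kappa)^{1/3}$. It remains to apply Rule B $J'\le C(\ln\kappa)^{1/3}$ times. Thus $H=J+J'\le C(\ln\kappa)^{2/3}$ and $\ell(\zeta_i)\le C\ln^2\kappa$ for all $i\le H$. Since $s^J=\sqrt\kappa$,
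\[
W\le(Cs\ln^2\kappa)^J(Cd\ln^2\kappa)^{J'+1}\le\sqrt\kappa\,e^{Ca(\kappa)} .
\]
\qed

\textbf{A.5.~Proof of Theorems~\ref{th1} and~\ref{th3}.}
By Corollary~\ref{cascade} and Lemma~\ref{lout},
\[
F(\wh x_N)\le F_\Psi(\wh x_N)\le F_\Psi(x_\Psi)+\mu R^2/2\le F_*+\mu R^2=F_*+\eps .
\]
\qed

\textbf{A.6.~Proof of Corollary~\ref{frac}.}
We have $N-\rho\eta N=(1-2\eta)(1-\eta)N\ge\gamma N/2$. Choose $\kappa=N^2e^{-C'a(N)}$, with $C'$ large compared to the constant in Theorem~\ref{th1}. For large $N$, we have $\kappa\ge32$ and $\sqrt\kappa\,e^{Ca(\kappa)}<\gamma N/2$. Theorem~\ref{th1} with $\eps=32LR^2/\kappa$ gives \eqref{rate}. The last statement is the Azuma--Hoeffding inequality for the indicators of outliers.\qed

\textbf{A.7.~Proof of Proposition~\ref{lower}.}

\textbf{1$^o$.} Put $\Gamma=LR/(8(m+1)^{3/2})$. For a convex $\Gamma$-Lipschitz function $h$, the envelope
\[
\tilde h(x)=\min_{z\in\bR^n}\{h(z)+L\|z-x\|^2/2\}
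\]
is convex, has $L$-Lipschitz gradient, and satisfies $h-\Gamma^2/(2L)\le\tilde h\le h$. Its gradient at $x$ is determined by $h$ on any neighborhood of $B(x,\Gamma/L)$.

At step $t\le m$, choose a unit vector $e_t$ orthogonal to $x_1,\dots,x_t$ and to $e_1,\dots,e_{t-1}$. Answer $\nabla\tilde h_t(x_t)$, where
\[
h_t(x)=\max_{i\le t}\{\Gamma\la e_i,x\ra-3i\Gamma^2/L\}.
\]
Then choose a unit vector $e$ orthogonal to all $x_t$ and $e_t$, $t\le m$. Let $\phi_\pm$ be the function $\tilde h_{m+1}$ with $e_{m+1}=\pm e$. On a neighborhood of $B(x_t,\Gamma/L)$, the pieces with $i>t$ lie below piece $t$. So the first $m$ answers are exact for both $\phi_+$ and $\phi_-$.

At most $2k$ queries remain. Answer the first $k$ of them according to $\phi_+$ and the rest according to $\phi_-$. For either function there are at most $k$ outliers. Both minima over $X$ are at most $-\Gamma R/\sqrt{m+1}$. The last piece shows that
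\[
\max_\pm\phi_\pm(\wh x_N)\ge-4(m+1)\Gamma^2/L=-\Gamma R/(2\sqrt{m+1}),
\]
which proves (i).

\textbf{2$^o$.} Let $v_0,\dots,v_n$ be unit vectors with zero sum and $\la v_i,v_j\ra=-1/n$ for $i\ne j$. Put $\phi_j(x)=\max_{i\ne j}\la v_i,x\ra$, so that $\phi_j(Rv_j)=-R/n$. Answer each query $x$ by a vector $v_i$ that maximizes $\la v_i,x\ra$. This is a subgradient of $\phi_j$ for all $j\ne i$. Since $N\le nk$, at least two indices $j$ are used at most $k$ times each. Some $i$ satisfies $\la v_i,\wh x_N\ra\ge0$, so $\phi_j(\wh x_N)\ge0$ for at least one of these two indices.\qed

\textbf{A.8.~Proof of Theorem~\ref{th2}.}
Consider a run of Rule D in which no answer passes the task \eqref{top2}. Write $x_*=x_\Psi$, and let $I$ be the smallest integer with $8r_I\le\sqrt{\eps/\mu}$. Then $3\le I\le C\ln(2\mu R^2/\eps)$.

\textbf{1$^o$.} The pair $(y,i)$ exists because ${\cal N}(x_0,0)$ carries all the mass. At a near vote, the inner and outer functions have the same subdifferential. For $i=I$ the inner tolerance is at most $\zeta$, so a near vote would pass the outer task. Hence no atom with $j>I$ is ever created, and $i\le I$. Since $8Lr_I\ge\sqrt{\mu\eps}/2$, the assumption on $\nu$ allows us to apply Corollary~\ref{cascade}(a) at all stages, with $W'=\sqrt\kappa\,e^{Ca(\kappa)}$.

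A far vote penalizes at least half of the mass by the choice of $y$. A near vote does so by the maximality of $i$. Each stage therefore multiplies the total mass by at most $1-\beta(1-\beta)/2$.

\textbf{2$^o$.} Call an atom $(z,j)$ {\em correct} if $\|z-x_*\|\le r_j$. Let $x'$ be the minimizer of $F$ on $X\cap B(y,8r_i)$. By Lemma~\ref{lres}, a regular vote $x$ satisfies $\|x-x'\|\le16r_i/\kappa\le r_{i+1}$.

If ${\cal N}(y,i)$ contains a correct atom, then $\|x_*-y\|\le3r_i$. In this case $x'=x_*$ and all regular votes are near. So a regular far vote never penalizes a correct atom.

If $x$ is a regular near vote, then $x'$ is interior to $B(y,8r_i)$, and again $x'=x_*$. Hence $(x,i+1)$ is correct. Moreover, every correct atom with $j\ge i+1$ lies in ${\cal N}(x,i+1)$ and is not penalized by $x$.

\textbf{3$^o$.} We follow a portion of the mass located at a correct atom $(z,j)$, starting from $(x_0,0)$. If $j\le i$ and the stage contains a regular near vote $x$, we follow the fraction $\beta^2/M$ sent to $(x,i+1)$. This increases $j$, so it happens at most $I$ times. In all other stages only outliers penalize the portion, and we follow the part that stays. By \eqref{elem},
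\[
\Big(\frac{\beta^2}{M}\Big)^{I}\exp\Big\{-\frac{\beta k_v}{(1-\beta)M}\Big\}\le\exp\{-b\beta(1-\beta)/2\}.
\]
This implies \eqref{stages} with $K=CI\ln M\le CI\ln\kappa$. By Lemma~\ref{lred}, Rule D is a $W$-strategy with $W\le\sqrt\kappa\,e^{Ca(\kappa)}\ln(2\mu R^2/\eps)$. Lemma~\ref{lout} gives $F(\wh x_N)-F_*\le\eps/2$.\qed

\end{document}
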